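\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newtheorem{sbpara}[subsubsection]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{On polarizations of monodromy cones:\\ hard Lefschetz implies Hodge--Riemann}
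\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a semisimple cone of commuting nilpotent operators is polarizable if and only if the hard Lefschetz theorem holds for all descents of its tensor powers. This is a converse to the descent lemma and the purity theorem of Cattani--Kaplan--Schmid and Kashiwara--Kawai. It determines which Deligne systems give infinitesimal mixed Hodge modules. We also prove that the local monodromy of every pure $\ell$-adic sheaf in several variables specializes, up to semisimplification, to a polarized nilpotent orbit.
\end{abstract}

\section{Introduction}

\begin{para}
The subject of this paper is the existence of a polarization for a family of commuting nilpotent operators. We deduce the Hodge--Riemann relations from conditions of hard Lefschetz type alone, without assuming that any bilinear form or real structure is given. The result applies to Deligne systems and to $\ell$-adic sheaves.
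\end{para}

\begin{para}\label{defs}
A {\it graded system} of $n$ variables over a field $E$ of characteristic $0$ is a finite dimensional graded vector space $V=\bigoplus_{k\in\Z}V_k$ with commuting operators $N_1,\dots,N_n$ of degree $-2$. A {\it form} is a linear combination $x=\sum x_jN_j$ with coefficients in a fixed field $K\subset\R$ over which $E$ is given. It is {\it positive} (resp.\ {\it non-negative}) if all $x_j>0$ (resp.\ $x_j\geq0$). It is {\it Lefschetz} if $x^k:V_k\to V_{-k}$ is bijective for all $k\geq0$. We write $N=\sum N_j$.

Suppose that $N$ is Lefschetz. A {\it subsystem} is a graded subspace, stable under all $N_j$, on which $N$ is again Lefschetz. The words {\it simple} and {\it semisimple} refer to subsystems.

Let $E=\C$. A {\it polarization} of $V$ is a Hermitian form $Q$ which pairs $V_k$ only with $V_{-k}$, for which all $N_j$ are self-adjoint, and which has the following property. Every real positive form $y$ is Lefschetz, and
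$$(-1)^{\lfloor k/2\rfloor}Q(u,y^ku)>0\qquad\text{for } k\geq 0,\ \ 0\neq u\in V_k,\ \ y^{k+1}u=0.$$
These are the Hodge--Riemann relations. Polarizable systems are the linear algebra of polarized nilpotent orbits with $\R$-split limit (Lemma \ref{hodge}).
\end{para}

\begin{para}
Kato \cite{Ka} proposed that polarizations come for free. He claimed that every Deligne system, after a triangular change of the $N_j$, gives an infinitesimal mixed Hodge module (IMHM) in the sense of \cite{Kas}. One of his aims was to carry the theory of \cite{Sc}, \cite{CKS1} to non-archimedean situations, where weight filtrations are available and positivity is not.

Brosnan, Pearlstein and Robles \cite{BPR} found a counterexample, and proved a corrected statement under a polarization hypothesis. Kato, Nakayama and Usui \cite{KNU} later proved SL(2)-orbit theorems for their monodromy systems directly, with no polarization. Two questions remain. Which algebraic conditions force a polarization to exist? Does the monodromy of a pure $\ell$-adic sheaf satisfy them?
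\end{para}

\begin{para}\label{defdesc}
We use two operations. The {\it external product} $V\boxtimes V'$ is $V\otimes V'$ with the $n+n'$ operators $N_j\otimes1$, $1\otimes N'_j$. If $c$ is a product of $r\geq0$ non-negative forms, the {\it descent} $cV$ is the image of $c$, graded by $(cV)_k=c(V_{k+r})$.

A class $\cS$ of graded systems has the {\it descent property over $K$} if every positive form is Lefschetz on every descent of every finite external product of members of $\cS$, repetitions allowed. For a single $V$, this is a condition on the powers $V^{\boxtimes m}$. It says only that certain linear maps are bijective.
\end{para}

\begin{thm}\label{thm1}
Let $V$ be a graded system over $\C$, and let $K=\R$. The following are equivalent.

{\rm (i)} $V$ is polarizable.

{\rm (ii)} $V$ has the descent property and is semisimple.

{\rm (iii)} All $V^{\boxtimes m}$ and their duals satisfy purity {\rm (\ref{defpur})}, and $V$ is semisimple.

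\noindent
If $V$ is only assumed to have the descent property, all its simple subquotients are polarizable.
\end{thm}

The implications from (i) are known: they are the descent lemma and the purity theorem of \cite{CKS2} and \cite{KK}, together with the semisimplicity noted in \cite{LL}. The converse is our result.

For example, let $V(\lambda)$ be $\C[u]/(u^2)$, in degrees $1$ and $-1$, with $N_1=u$ and $N_2=\lambda u$. It is polarizable exactly when $\lambda\in\R_{\geq0}$. For $\lambda=i$, every non-zero non-negative form is Lefschetz, so monodromy filtrations on $V(i)$ detect no defect. But on $V(i)^{\boxtimes3}$, the top degree of the descent by $(iu_1+u_2)(iu_2+u_3)$ is killed by the positive form $(2+i)u_1+(1+i)u_2+(1+2i)u_3$.

\medskip

In \cite[Section 2.3]{Ka}, a Hodge filtration $F$ on $V^{\oplus2}$ is attached to each Deligne system $(V,W,N_1,\dots,N_n,\alpha)$ over $\R$ or $\C$. We grade $\gr^W_wV$ by the $\alpha$-weight minus $w$, and complexify it in the real case. Theorem \ref{thm1} gives the following criterion in place of \cite[Theorem 1.6]{Ka}.

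\begin{thm}\label{thm2}
The system $(V^{\oplus2},W^{\oplus2},N_1^{\oplus2},\dots,N_n^{\oplus2},F)$ is an IMHM if and only if each $N_j$ has a relative monodromy filtration with respect to $W$, and each $\gr^W_wV$ has the descent property over $\R$ and is semisimple.
\end{thm}

Theorem \ref{thm1} is a case of the following theorem over an arbitrary field. Here the passage to the complex numbers is itself produced by the descent property.

\begin{thm}\label{thm3}
Let $K\subset\R$, let $E\supset K$ be algebraically closed, and let $\cS$ be a class of graded systems over $E$ with the descent property over $K$. Then there are a valuation ring $\cO$ of $E$ containing $K$, and a $K$-homomorphism $\varphi:\cO\to\C$ whose kernel is the maximal ideal, with the following property.

Every $V\in\cS$ has a graded $\cO$-lattice $V_\cO$, stable under all $N_j$, such that every real positive form is Lefschetz on $V_\varphi=V_\cO\otimes_{\cO,\varphi}\C$, and all simple subquotients of $V_\varphi$ are polarizable.
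\end{thm}

If $E$ is algebraic over $K$, then $\cO=E$ and $\varphi$ is an embedding. Thus a semisimple system over $\Qb$ has the descent property over $\Q$ if and only if it is polarizable under some embedding $\Qb\to\C$.

\begin{para}\label{ladic}
Fix primes $p\neq\ell$. Let $X$ be a smooth variety over a finite field of characteristic $p$, let $D$ be a strict normal crossing divisor, and let $o$ be a closed point lying on exactly $n\geq 1$ components of $D$. Let $\cF$ be a lisse $\Qb_\ell$-sheaf on $X\smallsetminus D$, pure of weight $w$, with unipotent monodromy along $D$. We do not assume that $\cF$ comes from a family of varieties.

The fiber $V$ of $\cF$ near $o$ carries the monodromy logarithms $N_1,\dots,N_n$. Let $V_k$ be the part of weight $w+k$ for a lifting of Frobenius. We call this graded system the {\it local monodromy} of $\cF$ at $o$. By Deligne \cite[1.8.4]{De}, $N$ is Lefschetz. Put
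$$\Delta_V(x)=\prod_{k>0}\det(N^{-k}x^k\mid V_k).$$
\end{para}

\begin{thm}\label{thm4}
There are a valuation ring $\cO$ of $\Qb_\ell$ containing $\Qb$ and a homomorphism $\varphi:\cO\to\C$, depending only on $p$ and $\ell$, such that the following hold for every local monodromy $V$ as in {\rm \ref{ladic}}.

{\rm (1)} $V$ has a graded $\cO$-lattice, stable under all $N_j$, such that $N$ is Lefschetz on $V_\varphi$ and the semisimplification of $V_\varphi$ is polarizable.

{\rm (2)} If $V$ is defined over $\Qb$, its semisimplification is polarizable under the embedding $\varphi|_{\Qb}$.

{\rm (3)} Let $n=2$ and write $\Delta_V(x)=\sum_j\binom dj a_jx_1^jx_2^{d-j}$. Then $a_j\in\cO$, the numbers $\varphi(a_j)$ are real and non-negative, and $\varphi(a_j)^2\geq\varphi(a_{j-1})\varphi(a_{j+1})$.
\end{thm}

For instance, $V(\sqrt{-1})$ is not the local monodromy of any pure sheaf.

\begin{para}
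Hard Lefschetz is commonly used to propagate Hodge--Riemann relations from a point of the cone where they are already known, as in \cite{Mc} and \cite{dCM}. We have no such starting point. Instead, we show that the parameters $\lambda$ of the two dimensional systems obtained from $\cS$ can be added and multiplied by taking descents, and that hard Lefschetz excludes $\lambda=-1$. This gives $\varphi$. We then prove that successively larger families of operators have real eigenvalues under $\varphi$, until the trace becomes a positive functional. The passage from real eigenvalues of matrix pencils to Hermitian matrices is close to the work of Vol\v ci\v c \cite{Vo} on stable pencils.

We expect that $V$ in Theorem \ref{thm4} is always semisimple and defined over $\Qb$, so that it is itself polarizable. We prove neither statement. In particular, we do not claim that the specialization in (1) preserves the rank of each $N_j$.
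\end{para}

\section{Graded systems and polarizations}

\subsection{Notation}

\begin{sbpara}\label{sl2}
Let $Y$ act on $V_k$ by $k$. For a Lefschetz form $L$, let $\La=\La_L$ be the operator of degree $2$ with $[\La,L]=Y$. For any form $x$, put
$$h_x=[\La,x],\qquad x^+=-\tfrac12[\La,h_x].$$
Since $x$ has degree $-2$ and commutes with $L$, the map $(L,Y,\La)\mapsto(x,h_x,x^+)$ is a homomorphism of $\mathfrak{sl}(2)$-modules. In particular,
$$x=-\tfrac12[h_x,L],\qquad h_x=[x^+,L].$$
When no $L$ is specified, we take $L=N$ and write $h_j=h_{N_j}$. Subsystems are the subspaces stable under $\La$ and all $N_j$. A form which is Lefschetz on $V$ is Lefschetz on every subquotient, by a count of dimensions.

Let $S_m$ be the system $E[u]/(u^{m+1})$ of one variable $u$, with $u^a$ in degree $m-2a$. We have $\La u^a=a(m-a+1)u^{a-1}$.
\end{sbpara}

\begin{sbpara}
A {\it substitution} replaces $N_1,\dots,N_n$ by finitely many non-negative forms whose sum is positive. Positive forms in the new variables are then positive in the old ones. The exterior power $\ext^rV$, on which the $N_j$ act as derivations, is a direct summand of a substitution of $V^{\boxtimes r}$. The {\it dual} $V^\vee$ has $(V^\vee)_k=(V_{-k})^*$ and the transposed operators. We have $(cV)^\vee\cong c(V^\vee)$. The {\it top degree} of $V\neq0$ is the largest $d$ with $V_d\neq0$.
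\end{sbpara}

\begin{sblem}\label{det}
Assume that $N$ is Lefschetz. Let $r=\dim V_{>0}$, let $d$ be the top degree of $\ext^rV$, and let $f(x_1,\dots,x_d)$ be the scalar by which $N^{-d}x_1\cdots x_d$ acts on the line $(\ext^rV)_d$, for forms $x_1,\dots,x_d$. Then $f(x,\dots,x)=\Delta_V(x)$.
\end{sblem}

\begin{proof}
Both sides are polynomials in $x$, so we may assume that $x$ is Lefschetz. Then $x=gNg^{-1}$ for a graded automorphism $g$, and both sides equal $\det(g|V_{<0})/\det(g|V_{>0})$.
\end{proof}

\subsection{Polarizations}

In this subsection $E=\C$ and $K=\R$. Put $\epsilon_k=(-1)^{\lfloor k/2\rfloor}$ for $k\in\Z$.

\begin{sblem}\label{metric}
Assume that every positive form is Lefschetz on $V$. Then $V$ is polarizable if and only if it has a positive definite Hermitian product for which $N^*=\La$ and $h_j^*=h_j$ for all $j$.
\end{sblem}

\begin{proof}
For $u\in V_k$ with $N^{k+1}u=0$, put $\sigma(N^au)=\epsilon_k\frac{a!}{(k-a)!}N^{k-a}u$. This defines an involution $\sigma$. On $V_m$, it differs from the Weyl element $e^\La e^{-N}e^\La$ by a sign which changes when $m$ changes by $2$. Hence $\sigma x\sigma=x^+$ for all forms $x$, by \ref{sl2}.

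If $Q$ is a polarization, then $\langle u,v\rangle=Q(u,\sigma v)$ is positive definite by the Lefschetz decomposition, and $x^*=x^+$. So $N^*=\La$ and $h_x^*=[x^+,N]=h_x$.

Conversely, let $\langle\ ,\ \rangle$ be as in the lemma. Then the grading is orthogonal, $\sigma$ is unitary, and $x^*=-\frac12[h_x,N]^*=x^+$. Hence $Q(u,v)=\langle u,\sigma v\rangle$ is Hermitian, all forms are self-adjoint for $Q$, and the inequalities in \ref{defs} hold for $y=N$. As $y$ moves in the positive cone, its primitive subspace in $V_k$ varies continuously, and $Q(\cdot,y^k\cdot)$ remains non-degenerate on it. So the inequalities hold for all $y$.
\end{proof}

It follows that polarizable systems are semisimple, and that they are stable under subsystems, external products and substitutions.

\begin{sblem}\label{hodge}
Let $V$ be a graded system over $\R$ such that each $V_k$ is a Hodge structure of weight $w+k$ and each $N_j$ has type $(-1,-1)$. Let $F$ be the Hodge filtration of $V_\C$. The following are equivalent.

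{\rm (i)} $V_\C$ is polarizable.

{\rm (ii)} For some $(-1)^w$-symmetric form $S$ for which the $N_j$ are skew, the split mixed Hodge structure $V$ is polarized by $(S,y)$ for every positive form $y$.

{\rm (iii)} For some such $S$, $\exp(\sum iy_jN_j)F$ is a Hodge structure of weight $w$ polarized by $S$ when all $y_j\gg0$.
\end{sblem}

\begin{proof}
The subspaces $\bigoplus_{p-q=\delta}V^{p,q}$ are direct summands of $V_\C$. Given a polarization, we restrict it to these summands, take the orthogonal sum, and add the conjugate. This gives a polarization $Q$ for which they are orthogonal and $Q(\bar u,\bar v)=\overline{Q(u,v)}$. The formula
$$S(u,\bar v)=i^{q-p}\epsilon_{p+q-w}\,Q(u,v)\qquad(u\in V^{p,q})$$
matches such $Q$ with the forms $S$ in (ii). Indeed, $\epsilon_{k-2}=-\epsilon_k$ gives the skewness of $N_j$, and $\epsilon_{-k}=(-1)^k\epsilon_k$ gives the symmetry of $S$.

The implication from (ii) to (iii) is \cite[4.66]{CKS1}. Assume (iii). By \cite{Sc} and \cite{CK}, the monodromy filtration $M$ of a positive form $y$, centered at $w$, makes $(M,F)$ a mixed Hodge structure polarized by $(S,y)$. The filtration $M$ is compatible with the bigrading. Since $F$ and $\bar F$ are $(w+k)$-opposed on $\gr^M_{w+k}$, only types with $p+q=w+k$ occur there. So $M$ is the given weight filtration, and (ii) holds.
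\end{proof}

\begin{sbpara}\label{descent}
The descent lemma (\cite[Lemma 1.16]{CKS2}, in the form of \cite[Theorem 3.2]{Ca}) states that if $(V,S)$ satisfies \ref{hodge} (ii) and $x$ is a non-negative form, then $xV$ satisfies it in weight $w-1$, with the form $(xu,xv)\mapsto S(u,xv)$.

A complex system whose degrees have one parity can be regarded as a real system of Hodge--Tate type, for a suitable $w$. Hence {\it every descent of a polarizable system is polarizable.}
\end{sbpara}

\subsection{Purity}

\begin{sbpara}\label{defpur}
Let $x_0$ be a positive form and let $x_1,\dots,x_r$ be non-negative forms. For $J\subset\{0,\dots,r\}$, put $x_J=\prod_{j\in J}x_j$. The intersection complex $I^\bullet$ has terms $I^q=\bigoplus_{|J|=q}x_JV$ and the Koszul differential given by the $x_j$. For $v\in V_k$, we give $x_Jv$ the {\it weight} $k$. The differential preserves weights, and the degree in the descent $x_JV$ is the weight minus $|J|$.

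We say that $V$ {\it satisfies purity} if $H^q(I^\bullet)$ has weights $\leq q$, for all $q$ and all choices of $x_0,\dots,x_r$.
\end{sbpara}

\begin{sbprop}\label{purity}
Let $\cS$ be a class closed under external products. It has the descent property if and only if its members and their duals satisfy purity.
\end{sbprop}

\begin{proof}
For $J\subset\{1,\dots,r\}$, let $Z_J$ be the kernel of the surjection $x_0:x_JV\to x_0x_JV$. Then $I^\bullet$ is quasi-isomorphic to its subcomplex with terms $\bigoplus_{|J|=q}Z_J$. If $x_0$ is Lefschetz on $x_JV$, then $Z_J$ has weights $\leq|J|$. The descent property passes to duals, so this proves one implication.

Conversely, assume purity. The space $Z_{\{1,\dots,r\}}$ is an extension of $H^r(I^\bullet)$ by a quotient of $\bigoplus_{|J|=r-1}Z_J$. By induction on $r$, it has weights $\leq r$. Thus, on any descent $M$ of a member of $\cS$, the kernel of a positive form $x_0$ lies in degrees $\leq0$.

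We now use the tensor square, as in \cite[1.8.4]{De}. Decompose $M$ into graded Jordan strings for $x_0$. Let $v,x_0v,\dots,x_0^jv$ be one of them, with mean degree $\delta$. The vector $\sum_a(-1)^ax_0^av\otimes x_0^{j-a}v$ has degree $2\delta$ and is killed by $x_0\otimes1+1\otimes x_0$. As $M\boxtimes M$ is also a descent of a member of $\cS$, we have $\delta\leq0$. The same argument for $M^\vee$ gives $\delta\geq0$. So $x_0$ is Lefschetz on $M$.
\end{proof}

\section{Reality of eigenvalues}

In this section $K$, $E$ and $\cS$ are as in Theorem \ref{thm3}. We assume that some member of $\cS$ is not concentrated in degree $0$; otherwise any place of $E$ extending $K\subset\C$ proves the theorem.

\subsection{The homomorphism $\varphi$}

\begin{sbpara}
Let $\cC$ be the class of direct summands of substitutions of descents of external products of members of $\cS$. It is closed under these four operations, and hence under exterior powers. Every positive form is Lefschetz on every member of $\cC$.

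All $S_m$ belong to $\cC$. Indeed, substituting the single variable $N$ in a suitable member of $\cS$ gives a summand $S_d$ with $d\geq1$. A descent of it is $S_1$, and $S_m$ is a summand of a substitution of a power of $S_1$.
\end{sbpara}

\begin{sbpara}
Consider the members of $\cC$ which consist of one line in degree $1$ and one line in degree $-1$. After a choice of bases, a form $x$ acts on such a member by a scalar $a(x)$. Let $P\subset E^\times$ be the set of all ratios $a(x)/a(y)$, where $x,y$ are non-negative forms on such a member with $a(x)a(y)\neq0$. It contains $K_{>0}$ and is closed under inverses.
\end{sbpara}

\begin{sblem}\label{semifield}
The set $P$ is closed under multiplication and addition, and $-1\notin P$.
\end{sblem}

\begin{proof}
Take two members as above, with scalar functions $a$ and $b$. Their external product is $E[u,v]/(u^2,v^2)$, on which a pair of forms $(\xi,\xi')$ acts by $a(\xi)u+b(\xi')v$. The descent by a non-negative form acting as $\alpha u+\beta v\neq0$ is again a member of the above kind, with scalar function
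$$(\xi,\xi')\mapsto\beta\,a(\xi)+\alpha\,b(\xi').$$

Let $\lambda,\mu\in P$. Choose bases so that $a(y)=b(y')=1$, $a(x)=\lambda$ and $b(x')=\mu$. In the descent by $(x,y')$, the forms $(y,0)$ and $(0,x')$ act by $1$ and $\lambda\mu$. So $\lambda\mu\in P$.

Suppose that $\lambda=-1$, and take the second member equal to the first. In the descent by $(x,y)$, the positive form $(N,N)$ acts by $a(N)-a(N)=0$. This contradicts the Lefschetz property. So $-1\notin P$.

Hence $\lambda/\mu\neq-1$, that is, $\lambda+\mu\neq0$. In the descent by $(y,y')$, the forms $(y,0)$ and $(x,x')$ act by $1$ and $\lambda+\mu$. So $\lambda+\mu\in P$.
\end{proof}

\begin{sbpara}\label{phi}
Let $R$ be the set of $\lambda\in E$ such that $m+\lambda$ and $m-\lambda$ lie in $P$ for some integer $m\geq1$. It is a $K$-subalgebra of $E$, because
$$2(mm'\pm\lambda\mu)=(m+\lambda)(m'\pm\mu)+(m-\lambda)(m'\mp\mu).$$

We use the following theorem of Krivine \cite{Kr} (see \cite[5.4.4]{Ma}). Let $R$ be a commutative $\Q$-algebra, and let $R_+\supset\Q_{\geq0}$ be a subset closed under sums and products, with $-1\notin R_+$ and $R=\Z-R_+$. Then there is a ring homomorphism $R\to\R$ which is non-negative on $R_+$.

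Taking $R_+=(P\cap R)\cup\{0\}$, we obtain $\varphi:R\to\R$. It preserves the order of $K$, so it is the inclusion on $K$. By the extension theorem for places, it extends to $\varphi:\cO\to\C$, where $\cO\supset R$ is a valuation ring of $E$ with maximal ideal $\ker\varphi$. We fix this pair.
\end{sbpara}

\begin{sblem}\label{pencil}
Let $U\in\cC$ have top degree $d\geq1$. Let $\Pi$ be a product of $d-1$ positive forms, $y$ a positive form, and $x$ any form.

{\rm (1)} The map $y\Pi:U_d\to U_{-d}$ is bijective, and the eigenvalues of $(y\Pi)^{-1}x\Pi$ on $U_d$ lie in $R$.

{\rm (2)} If $c$ and $c'$ are products of $d$ positive forms, then $\det(c^{-1}c'\mid U_d)$ is a unit of $R$ whose image under $\varphi$ is positive.
\end{sblem}

\begin{proof}
A Lefschetz form is injective in positive degrees. Applying this to successive descents, we see that $W=\Pi U$ has top degree $1$ and $W_1\cong U_d$. So $y\Pi$ is bijective, and we have to study $y^{-1}x$ on $W_1$.

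Assume first that $x$ is positive, and substitute the two variables $y,x$. Let $\lambda$ be an eigenvalue, of multiplicity $r$. Its generalized eigenspace $W'_1$ gives a direct summand $W'=W'_1\oplus yW'_1$. The descent $y^{r-1}\ext^rW'$ consists of two lines, and the ratio of the actions of $x$ and $y$ on it is $\tr(y^{-1}x\mid W'_1)/r=\lambda$. Since $x$ is bijective, $\lambda\neq 0$. Hence $\lambda\in P$.

For any $x$, the forms $my\pm x$ are positive for large $m$. So $m\pm\lambda\in P$, which proves (1). If $x$ is positive, then $\lambda$ and $\lambda^{-1}$ both lie in $P\cap R$, so $\varphi(\lambda)>0$. Changing one factor of $c$ at a time, we get (2).
\end{proof}

\subsection{Operators on the top degree}

\begin{sbpara}
A polynomial $g\in E[T]$ is called {\it real} if $g\in\cO[T]$ and $\varphi(g)$ either is zero or has only real roots. An operator is called {\it real} if its characteristic polynomial is real. Equivalently, all its eigenvalues lie in $\varphi^{-1}(\R)$. This property passes to invariant subspaces.
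\end{sbpara}

\begin{sblem}\label{limit}
Let $G\in E[s_1,\dots,s_m,T]$, and let $\Sigma\subset K^m$ be Zariski dense. If $G(s,T)$ is real for all $s\in\Sigma$, it is real for all $s\in K^m$ in the Euclidean closure of $\Sigma$.
\end{sblem}

\begin{proof}
By interpolation over $K$, the coefficients of $G$ lie in $\cO$. Apply Hurwitz's theorem to $\varphi(G)(s,T)$ on the upper and lower half planes.
\end{proof}

\begin{sbpara}\label{base}
Let $U\in\cC$ have top degree $d$. A {\it base form} of $U$ is a non-negative Lefschetz form $L$ with $\det(N^{-d}L^d\mid U_d)\in\cO^\times$. Positive forms are base forms, by \ref{pencil} (2). For a base form $L$, put
$$\cX(U,L)=\{L^{-d}c\mid c\in K[N_1,\dots,N_n]\text{ homogeneous of degree }d\}\subset\End(U_d).$$
This is a $K$-subspace containing $1$. If $L$ and $L'$ are base forms of $U$ and $U'$, then $L+L'$ is a base form of $U\boxtimes U'$. Moreover, $\cX(U\boxtimes U',L+L')$ is the $K$-span of the operators $X\otimes X'$ with $X\in\cX(U,L)$ and $X'\in\cX(U',L')$.
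\end{sbpara}

\begin{sbprop}\label{top}
Every element of $\cX(U,L)$ is real.
\end{sbprop}

\begin{proof}
We may assume $d\geq1$. Let $q_1,\dots,q_s$ be the monomials of degree $d$ in the $N_j$. Introduce variables $u_1,\dots,u_s,v$, and put
$$\Phi=\sum_{a=1}^s q_a\prod_{b\neq a}u_b,\qquad e=\deg\Phi=d+s-1.$$
Write $\Phi=\xi_1^e+\dots+\xi_m^e$ with complex linear forms $\xi_j$ in the $N_j$ and $u_a$. Put $t=(m-1)e$ and
$$\tilde U=U\boxtimes S_1^{\boxtimes s}\boxtimes S_t,$$
with variables $N_j,u_a,v$. Its top degree is $d+s+t=me+1$, and its top and bottom parts are $U_d$ and $U_{-d}$. A homogeneous polynomial $H$ of degree $me+1$ acts between them by $[H]$, the coefficient of $u_1\cdots u_sv^t$ in $H$.

For a tuple $\rho=(\rho_1,\dots,\rho_{me})$ of linear forms in these variables, let $\Pi$ be their product. Consider the condition that $x\mapsto[x\Pi]$ maps the linear forms onto the span of $q_1,\dots,q_s$. This is a Zariski open condition on $\rho$, defined over $\Q$. It holds for the linear factors of $\Pi=\prod_j(v^e+\xi_j^e)$, since the coefficient of $v^t$ in this product is $\Phi$, and so $[u_a\Pi]=q_a$. (This way of encoding a polynomial in a product of linear forms is used in \cite{Sh}.) Hence it holds on a dense subset of the tuples of positive forms over $K$.

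Fix $c$ of degree $d$. For a form $y$ on $\tilde U$, put
$$G(y,\rho,T)=\det\bigl(N^{-d}(T[y\Pi]-c)\mid U_d\bigr).$$
Let $y$ be positive and let $\rho$ lie in the dense subset above. Then $c=[x\Pi]$ for some form $x$. By \ref{pencil} for $\tilde U$, the polynomial $G(y,\rho,T)$ is a unit of $R$ times a monic polynomial with roots in $R$. So it is real.

By \ref{limit}, it is still real when $y$ and all $\rho_j$ equal $L+\sum u_a+v$. In that case $[y\Pi]=\kappa L^d$ with $\kappa\in\Q_{>0}$. Dividing by the unit $\det(N^{-d}L^d)$, we find that $\det(\kappa T-L^{-d}c)$ is real.
\end{proof}

Exterior powers let us apply this proposition in the middle degree.

\begin{sblem}\label{middle}
Let $M\in\cC$ with $M_0\neq0$, and let $L$ be a base form of all non-zero exterior powers of $M$. Then there are $U\in\cC$ with top part $M_0$, and a base form $L'$ of $U$, such that $\cX(U,L')$ contains $h_x=[\La_L,x]$, restricted to $M_0$, for every form $x$ on $M$.
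\end{sblem}

\begin{proof}
Let $u$ lie in the top degree $d\geq1$ of a system on which $L$ is Lefschetz. Write $xu=Lu'+u''$ with $u''$ primitive. Then $h_xu=\La xu=d\,u'$ and $L^{d-1}xu=L^du'$. So $h_x=d\,L^{-d}L^{d-1}x$ in the top degree.

Put $r=\dim M_{>0}$. If $r=0$, take $U=M$. Otherwise, the top parts of $\ext^rM$ and $\ext^{r+1}M$ are $\det M_{>0}$ and $\det M_{>0}\otimes M_0$. The derivation $h_x$ acts on them by $s_x$ and $s_x+h_x$ respectively, where $s_x=\tr(h_x\mid M_{>0})$. Take $U=\ext^{r+1}M\boxtimes\ext^rM$ and use $(s_x+h_x)\otimes1-1\otimes s_x$.
\end{proof}

\subsection{Matrix coefficients}

Fix $X_1,\dots,X_g\in\cX(U,L)$, and put $X_0=1$.

\begin{sblem}\label{matrix}
If $B_0,\dots,B_g$ are symmetric $s\times s$ matrices over $K$, then $\sum B_a\otimes X_a$ is real.
\end{sblem}

\begin{proof}
Let $M$ be the descent of $S_1^{\boxtimes3}$ by $N=u_1+u_2+u_3$. Its degrees are $2,0,-2$, and $M_2$ is a line. We identify $M_0$ with the span of $u_1,u_2,u_3$. Multiplication into $M_{-2}$ is the bilinear form $(u_j,u_k)=1-\delta_{jk}$, and on $M_0$ we have
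$$h_x(y)=\tfrac13\bigl((x,y)N-(N,y)x\bigr).$$
Put $e_0=u_1$, $e_1=u_2-u_3$, $e_2=N-\frac32u_1$, and put $A=1+\frac32h_{e_0}$, $B=-h_{e_1}$. Then
$$Ae_k=ke_k\quad(k=0,1,2),\qquad Be_0=\tfrac23e_1,\qquad Be_1=e_0+\tfrac23e_2.$$

Write $A^{(j)},B^{(j)}$ for these operators on the $j$-th factor of $M_0^{\otimes s}$. The operator $D=\sum_jA^{(j)}-1$ is diagonalizable with integer eigenvalues. Its kernel has a basis $f_1,\dots,f_s$, where $f_j$ has $e_1$ in the $j$-th place and $e_0$ elsewhere. We compress operators to $\ker D$ by projecting along the other eigenspaces. In terms of the matrix units $E_{jk}$, the compression of $A^{(j)}$ is $E_{jj}$, and that of $B^{(j)}B^{(k)}$ for $j\neq k$ is $\frac23(E_{jk}+E_{kj})$.

Hence $\sum B_a\otimes X_a$ is the compression of a $K$-linear combination $Z$ of the operators $A^{(j)}\otimes X_a$ and $B^{(j)}B^{(k)}\otimes X_a$. By \ref{middle}, \ref{base} and \ref{top}, the operator $Z+\ep^{-1}D\otimes1$ is real for every $\ep\in K^\times$. Let $\nu$ be the rank of $D\otimes1$. Then
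$$\ep^\nu\det(T-Z-\ep^{-1}D\otimes1)$$
is a polynomial in $\ep$ and $T$. At $\ep=0$, it is a non-zero integer times the characteristic polynomial of the compression of $Z$. We conclude by \ref{limit}.
\end{proof}

For a matrix $q$ of non-commutative polynomials, let $q^{\mathsf t}$ be obtained by transposing the matrix and reversing every word.

\begin{sbprop}\label{nc}
If $q$ is a square matrix of non-commutative polynomials over $K$ with $q^{\mathsf t}=q$, then $q(X_1,\dots,X_g)$ is real.
\end{sbprop}

\begin{proof}
We use the self-adjoint linearization known from random matrix theory \cite{An}. We can write $q/2=aH^{-1}b$, where $a,b$ are constant matrices and $H$ is an upper triangular matrix with diagonal $1$ and entries of degree $\leq1$. For one word, put the negatives of its letters on the superdiagonal of $H$ and take the corner entry of $H^{-1}$. For a sum, take block diagonal matrices. Put
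$$J=\begin{pmatrix}0&H^{\mathsf t}\\ H&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}a^{\mathsf t}\\ b\end{pmatrix},\qquad
Z=\begin{pmatrix}0&\gamma^{\mathsf t}\\ \gamma&-J\end{pmatrix}.$$
Then $\gamma^{\mathsf t}J^{-1}\gamma=q$ and $\det J(X)=\pm1$.

Let $D_\ep$ be the block matrix $\operatorname{diag}(1,\ep)$. For $\ep\in K^\times$, the operator $D_\ep^{-1}Z(X)D_\ep^{-1}$ is real by \ref{matrix}. So $\det(TD_\ep^2-Z(X))$ is real. By \ref{limit}, it is also real at $\ep=0$, where it equals $\pm\det(T-q(X))$.
\end{proof}

\section{Proofs of theorems}

\subsection{The Casimir operator}

We keep the notation of Section 3. The operators $h_j$ preserve degrees, so they alone cannot give the relation $N^*=\La$ required in \ref{metric}. One more descent supplies the missing operator.

\begin{sbprop}\label{casimir}
Let $M\in\cC$ have only even degrees, let $L$ be the sum of its variables, and let $C=\La_LL$. Let $x_1,\dots,x_g$ be forms on $M$. For $q=q^{\mathsf t}$ as in {\rm \ref{nc}}, the operator $q(C,h_{x_1},\dots,h_{x_g})$ is real when the arguments are restricted to $M_0$.
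\end{sbprop}

\begin{proof}
Let $z$ be the variable of $S_1$, so that $M\boxtimes S_1=M\oplus zM$. Put $M'=(L+z)(M\boxtimes S_1)$. For $m\in M$, put
$$\alpha(m)=(L+z)m,\qquad\beta(m)=(L+z)(L-z)m=L^2m.$$
Then $M'=\alpha(M)\oplus\beta(M)$, and
$$z\alpha(m)=\alpha(Lm)-\beta(m),\qquad z\beta(m)=\alpha(L^2m)-\beta(Lm).$$
As graded modules over the variables of $M$, the two summands are $M$ and the descent $L^2M$. So $L$ is Lefschetz on $M'$. The operators $h_{x_j}=[\La_L,x_j]$ preserve $\alpha(M)$ and act there as on $M$.

The pair $(M,L)$ is a sum of copies of the $S_j$. Hence $(M',L,z)$ is defined over $\Q$. On the top part of any exterior power of $M'$, the determinant comparing the powers of $L$ and of $L+z$ is therefore a non-zero rational number. So $L$ is a base form of all these exterior powers. By \ref{middle}, Proposition \ref{nc} applies to the operators $h_{x_1},\dots,h_{x_g}$ and $h_z=[\La_L,z]$ on $M'_0$.

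We compute $h_z$ on the part coming from a summand $S_{2a}$ of $(M,L)$. Write $\alpha_b=\alpha(u^b)$ and $\beta_b=\beta(u^b)$. Then
\begin{align*}
z\alpha_b&=\alpha_{b+1}-\beta_b,&\La\alpha_b&=b(2a-b+1)\alpha_{b-1},\\
z\beta_b&=\alpha_{b+2}-\beta_{b+1},&\La\beta_b&=b(2a-b-1)\beta_{b-1}.
\end{align*}
For $a\geq1$, this gives $h_z\alpha_a=2a\,\beta_{a-1}$ and $h_z\beta_{a-1}=2a\,\alpha_a$. For $a=0$, we have $h_z=0$. So $h_z^2\alpha_a=4a^2\alpha_a$, while $C\alpha_a=a(a+1)\alpha_a$.

Thus $h_z^2$ preserves $\alpha(M_0)$, and $C=\psi(h_z^2)$ there for an interpolation polynomial $\psi$ over $\Q$. Apply \ref{nc} to $q(\psi(h_z^2),h_{x_1},\dots,h_{x_g})$ and restrict to $\alpha(M_0)$.
\end{proof}

\subsection{Construction of the polarization}

We prove Theorem \ref{thm3}, with $\cO$ and $\varphi$ as in \ref{phi}.

\begin{sbpara}\label{gen}
Let $V\in\cS$. Its even and odd parts are members of $\cC$, and we treat them separately. So assume that $V\in\cC$ has degrees of one parity. Choose $m$ of that parity, larger than the top degree. Put $M=V\boxtimes S_m$.

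Let $e_k$ be the monomial of degree $k$ in $S_m$. Then $ue_k=e_{k-2}$ and $\La e_k=\gamma_ke_{k+2}$, with $\gamma_k\in\Z_{>0}$ for $-m\leq k<m$. We identify $V$ with $M_0=\bigoplus_kV_k\otimes e_{-k}$. The operator $h_{N_j}$ of $M$ becomes the operator $h_j$ of $V$. The operator $C$ of \ref{casimir} becomes
\begin{equation}\tag{1}
Cv=\La v+(\La N+\gamma_{-k-2})v+\gamma_{-k}Nv\qquad(v\in V_k),
\end{equation}
where $N$ and $\La$ now refer to $V$.

Since $Y=\sum h_j$, the projections onto the $V_k$ are polynomials in the $h_j$ over $\Q$. By (1), the $\Q$-algebra generated by $C,h_1,\dots,h_n$ contains $\La$ and $N$. It then contains $N_j=-\frac12[h_j,N]$. So it equals the $\Q$-algebra generated by $\La,N_1,\dots,N_n$.
\end{sbpara}

\begin{sbpara}\label{trace}
Choose $i\in\cO$ with $i^2=-1$ and $\varphi(i)=\sqrt{-1}$. Let $A$ be the free $K(i)$-algebra on $n+1$ letters, acting on $V$ through $C,h_1,\dots,h_n$. Give it the conjugate-linear involution $*$ which reverses words.

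Let $a=a^*\in A$. Then $a=q+ir$, with $q,r$ over $K$, $q^{\mathsf t}=q$ and $r^{\mathsf t}=-r$. The matrix $\left(\begin{smallmatrix}q&-r\\ r&q\end{smallmatrix}\right)$ is fixed by $\mathsf t$, and is conjugate to $(q+ir)\oplus(q-ir)$. By \ref{casimir}, $a$ acts on $V$ as a real operator. Hence
$$\tr(a)\in\cO,\qquad\varphi(\tr a)\in\R,\qquad\varphi(\tr a^2)\geq0.$$
Every $b\in A$ is $a+ia'$ with $a,a'$ self-adjoint, and $\tr(bb^*)=\tr(a^2)+\tr(a'^2)$. So all traces lie in $\cO$, and $\tau=\varphi\circ\tr$ satisfies
\begin{equation}\tag{2}
\tau(b^*)=\overline{\tau(b)},\qquad\tau(bb^*)\geq0.
\end{equation}
By continuity, (2) holds for the linear extension of $\tau$ to $A_\C=A\otimes_{K(i)}\C$.
\end{sbpara}

\begin{sbpara}\label{lattice}
Since $\Q\subset\cO$, Newton's identities show that every word in $C,h_1,\dots,h_n$ is integral over $\cO$. By Shirshov's theorem \cite[Section 4.2]{Ro}, a finitely generated algebra of matrices in which all words in the generators are integral is a finite module. So the $\cO$-algebra generated by these operators is a finite $\cO$-module.

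Applying it to a basis of $V$, we get a finitely generated torsion-free $\cO$-module $V_\cO$. It is free because $\cO$ is a valuation ring. By \ref{gen}, it is graded and stable under $\La$ and all $N_j$. The trace of $A_\C$ on $V_\varphi$ is $\tau$, and the subsystems of $V_\varphi$ are its $A_\C$-submodules.

Let $f$ be the multilinear function of \ref{det}. By \ref{pencil} (2), $\varphi(f)$ is positive on positive forms over $K$. Every real positive form is a positive combination of these. So $\varphi(f)$ is positive on real positive forms, and $\Delta_{V_\varphi}(y)=\varphi(f)(y,\dots,y)>0$ for each such form $y$. Hence $y$ is Lefschetz on $V_\varphi$, and so on all its subquotients.
\end{sbpara}

\begin{sbpara}
Let $B$ be the image of $A_\C$ in the endomorphisms of the semisimplification of $V_\varphi$. It is a semisimple algebra, and the pairing $\tau(bb')$ is non-degenerate on it. So the kernel of $A_\C\to B$ is the radical of this pairing. By (2), that kernel is stable under $*$.

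Thus $\langle b,b'\rangle=\tau(bb'^*)$ is a non-degenerate, positive semi-definite Hermitian product on $B$. It is therefore positive definite. Left multiplication by each of $C,h_1,\dots,h_n$ is self-adjoint for it.

Let $V'$ be a simple subquotient of $V_\varphi$. It is isomorphic to a left ideal of $B$. So it has a positive definite Hermitian product for which $C$ and the $h_j$ are self-adjoint. Then $Y$ is self-adjoint, and the grading is orthogonal. By (1), the adjoint of $\gamma_{-k}N:V'_k\to V'_{k-2}$ is $\La$.

Multiply the product on $V'_k$ by constants $c_k>0$ with $c_{k-2}=\gamma_{-k}c_k$. Then $N^*=\La$, and the $h_j$ remain self-adjoint. By \ref{lattice} and \ref{metric}, $V'$ is polarizable. This completes the proof of Theorem \ref{thm3}. \qed
\end{sbpara}

\subsection{On Theorem \ref{thm1} and Theorem \ref{thm2}}

\begin{sbpara}
In Theorem \ref{thm1}, (i) implies (ii) by \ref{metric} and \ref{descent}. Conditions (ii) and (iii) are equivalent by \ref{purity}.

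Assume that $V$ has the descent property, and apply Theorem \ref{thm3} with $K=\R$ and $E=\C$. Then $\cO=\C$, and $V_\varphi$ is $V$ or its complex conjugate. The conjugate of a polarizable system is polarizable. So all simple subquotients of $V$ are polarizable. If $V$ is semisimple, we take the orthogonal sum of their polarizations. This proves Theorem \ref{thm1}. \qed
\end{sbpara}

\begin{sbpara}
We prove Theorem \ref{thm2}. The filtration $F$ makes the part of $V^{\oplus2}$ of $\alpha$-weight $k$ a real Hodge structure of weight $k$, and the $N_j$ have type $(-1,-1)$. So the definition of an IMHM (\cite{Kas}; see \cite[2.1.9]{Ka}) reduces to two requirements. Each $N_j$ must have a relative monodromy filtration, and each $\gr^W_wV^{\oplus2}$ must satisfy \ref{hodge} (iii).

By \ref{hodge}, the second requirement says that the complexification of $\gr^W_wV^{\oplus2}$ is polarizable. This complexification is a sum of copies of the complex system $\gr^W_wV$ and of its conjugate. Now apply Theorem \ref{thm1}. \qed
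\end{sbpara}

\subsection{On Theorem \ref{thm4}}

\begin{sbprop}\label{gabber}
The class of local monodromies in {\rm \ref{ladic}} has the descent property over $\Q$.
\end{sbprop}

\begin{proof}
We may enlarge the finite base field. The class is closed under duals, and under external products, by taking $\cF\boxtimes\cF'$ on $X\times X'$. By \ref{purity}, it suffices to prove that each member $V$ satisfies purity.

Let $x_j=\sum_ka_{jk}N_k$ ($0\leq j\leq r$) be as in \ref{defpur}. After scaling, the $a_{jk}$ are integers. Choose \'etale coordinates $t_k$ centered at $o$, with $D=\{t_1\cdots t_n=0\}$. Make the base change
$$t_k=\prod_{j=0}^rs_j^{a_{jk}}\quad(k\leq n),\qquad t_k=0\quad(k>n).$$
We get a scheme \'etale over $\mathbb A^{r+1}$. Since all $a_{0k}>0$, it has a point $o'$ over both $o$ and the origin. Let $\cF'$ be the pull-back of $\cF$ to the open set $s_0\cdots s_r\neq0$, and let $\jmath$ be the inclusion of this open set. Then $\cF'$ is pure of weight $w$, and its monodromy logarithms at $o'$ are $x_0,\dots,x_r$.

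The stalk at $o'$ of $\jmath_{!*}(\cF'[r+1])[-r-1]$ is computed by the complex with terms $\bigoplus_{|J|=q}x_JV(-q)$. This is the usual formula for a normal crossing divisor (\cite{CKS2}, \cite{KK}). In the $\ell$-adic setting it follows from the exact unipotent nearby and vanishing cycle functors of \cite{Be}. Apply vanishing cycles along $s_j$ for $j\in J$, and nearby cycles for $j\notin J$. The map $\jmath_!\to\jmath_*$ becomes $x_J:V\to V(-|J|)$, so $\jmath_{!*}$ becomes its image. The stalk is the iterated shifted cone of the canonical maps from nearby to vanishing cycles.

By Gabber's purity theorem \cite[5.3.2]{BBD}, the $q$-th cohomology of this stalk has Frobenius weights $\leq w+q$. Frobenius weights on the complex equal $w$ plus the weights of \ref{defpur}. So $V$ satisfies purity.
\end{proof}

\begin{sbpara}
We prove Theorem \ref{thm4}. Part (1) follows from \ref{gabber} and Theorem \ref{thm3} with $K=\Q$. The ring $\cO$ contains $\Qb$ because it is integrally closed.

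For (2), let $V_0$ be a model of $V$ over $\Qb$. The traces of all words in $\La,N_1,\dots,N_n$ agree on $V_0\otimes_{\Qb,\varphi}\C$ and on $V_\varphi$. So the two semisimplifications are isomorphic.

For (3), let $V'$ be the semisimplification of $V_\varphi$, and let $f$ be the function of \ref{det} for $V'$. Since $\Delta_{V'}=\varphi(\Delta_V)$, the number $\varphi(a_j)$ is the value of $f$ at $j$ copies of $N_1$ and $d-j$ copies of $N_2$. It is non-negative by \ref{lattice} and continuity.

Suppose $d\geq2$, and let $y=(y_1,\dots,y_{d-2})$ be positive forms. By \ref{descent}, the descent $y_1\cdots y_{d-2}\ext^rV'$ is polarizable. Its top degree is $2$ and its top part is a line. By the Hodge--Riemann relations, the real symmetric form $(x,x')\mapsto f(x,x',y)$ is positive on $N$ and negative semi-definite on the orthogonal complement of $N$. Hence
$$f(N_1,N_2,y)^2\geq f(N_1,N_1,y)\,f(N_2,N_2,y).$$
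Letting each member of $y$ tend to $N_1$ or $N_2$, we obtain (3). \qed
\end{sbpara}

\end{document}
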